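# Rigidity of Hamiltonian Structures for Euler Equations Related to the Generalized Neveu–Schwarz Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuo gave sufficient conditions for an Euler equation on the dual of the generalized Neveu–Schwarz algebra to be bi-superhamiltonian or supersymmetric. We show that for metrics with a nondegenerate $L^2$ part these conditions are also necessary, even when the second Hamiltonian operator may be any local operator that is analytic near constant states. For regular supersymmetric metrics of arbitrary order, the Lie–Poisson bracket is the only Hamiltonian structure, whether even or odd, local or quasi-local. In particular, Zuo's super-2KdV and super-2CH equations are not bi-superhamiltonian in this class. The obstruction is a resonance between one bosonic and two fermionic waves.

*Key words:* Euler equations; generalized Neveu–Schwarz algebra; bi-superhamiltonian; supersymmetric; three-wave resonance

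*Mathematics Subject Classification:* 37K10; 35Q51

## 1 Introduction

Arnold [1] observed that the equations of a rigid body and of an ideal fluid both describe geodesics of a one-sided invariant metric on a Lie group. Such an Euler equation is always Hamiltonian for the Lie–Poisson bracket. For a few metrics it has a second Hamiltonian structure, the standard examples being the KdV, Camassa–Holm and Hunter–Saxton equations [9]. The super version of the theory begins with Ovsienko and Khesin [15].

This paper concerns the generalized Neveu–Schwarz (GNS) algebra of Marcel, Ovsienko and Roger [11], whose Euler equations were considered by Guha and Olver [6]. Zuo [17] studied a six-parameter family of metrics $M_{c_1,\dots,c_6}$. He proved that the Euler equation is bi-superhamiltonian for $M_{c_1,c_2,c_1/4,c_2,c_5,-c_5}$ and supersymmetric for $M_{c_1,c_2,c_1,c_2,c_5,-c_5}$. Ge and Zuo [5] added terms coupling the two components and again obtained sufficient conditions. Two questions were left open in [17]. Are the conditions necessary? Does the supersymmetric equation with $c_1\neq0$ have a second Hamiltonian structure?

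The closest negative results restrict the second operator to be constant. Constantin and Kolev [2] showed that, among the $H^k$ metrics on $\mathrm{Diff}(S^1)$, only $k=0,1$ are bihamiltonian for a frozen bracket. Kuzmin [10] obtained a bosonic two-component analogue. Devchand and Schiff [3] compared the Euler equations of the Neveu–Schwarz algebra with an ansatz for a constant operator. Arguments of this kind cannot settle the second question: the supersymmetric KdV equation does have a second structure, but it is nonlocal [4, 14].

We answer both questions without assuming that the second operator is constant or compatible with the first. For $c_1c_3c_5c_6\ne0$ and all central charges, our results are as follows.

| Metric | Second Hamiltonian structure | Supersymmetric |
|---|---|---|
| $M_{c_1,c_2,c_1/4,c_2,c_5,-c_5}$ | yes [17] | no |
| $M_{c_1,c_2,c_1,c_2,c_5,-c_5}$ | **no**, not even an odd or quasi-local one | yes [17] |
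| every other $M_{c_1,\dots,c_6}$ | **no** | **no** |

The theorems allow cross terms and an arbitrary fermionic part of the metric. The second row extends to regular supersymmetric metrics of any order. For $c_1c_3=0$ we prove necessity within the class of frozen brackets used in [17].

The use of wave resonances as obstructions is due to Zakharov and Schulman [16]. We also use the symbolic representation as in [12], quasi-local expressions in the spirit of [13], and the description of Hamiltonian operators as invariant bivectors in [8]. What is specific to the GNS algebra is a boson–fermion–fermion resonance whose coupling can be computed exactly. This one resonance controls every Taylor coefficient of an invariant bivector.

Section 2 introduces the equations and the class of operators. Section 3 treats bihamiltonian Euler equations, and Section 4 supersymmetric ones. Section 5 lists the cases that are not covered.

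## 2 Euler equations related to the GNS algebra

We follow the conventions of [17]. Let $\hat F=(f,\phi,a,\alpha)$ and $\hat G=(g,\chi,b,\beta)$, where Latin letters are bosonic functions of $x$ and Greek letters are fermionic. The GNS algebra is the central extension of the bracket

$$
\begin{aligned}
[\hat F,\hat G]=\big(&fg_x-f_xg+\tfrac12\phi\chi,\ \ f\chi_x-\tfrac12f_x\chi-g\phi_x+\tfrac12g_x\phi,\ \ fb_x-a_xg+\tfrac12\phi\beta+\tfrac12\alpha\chi,\\
&f\beta_x+\tfrac12f_x\beta-\tfrac12a_x\chi-g\alpha_x-\tfrac12g_x\alpha+\tfrac12b_x\phi\big)
\end{aligned}
$$

by the three cocycles

$$
\vec\omega(\hat F,\hat G)=\int\big(f_xg_{xx}+\phi_x\chi_x,\ \ f_{xx}b-g_{xx}a-\phi_x\beta+\chi_x\alpha,\ \ 2ab_x+2\alpha\beta\big)\,dx .
$$

Put $\mathbf f=(f,a)^T$ and $\Phi=(\phi,\alpha)^T$. A point $m$ of the regular dual consists of $\mathbf u=(u,v)^T$ and $\Psi=(\psi,\gamma)^T$, and the pairing is $\langle m,\hat F\rangle=\int(\mathbf u\cdot\mathbf f+\Psi\cdot\Phi)\,dx$. Fix central charges $\vec\varsigma=(\varsigma_1,\varsigma_2,\varsigma_3)$. The Lie–Poisson operator $\mathcal J$ is defined by

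$$
\langle\mathcal J(m)\hat F,\hat G\rangle=\langle m,[\hat F,\hat G]\rangle+\vec\varsigma\cdot\vec\omega(\hat F,\hat G).
$$

For an inertia operator $\mathcal A$, the Euler equation is $m_t=X:=\mathcal J(m)\hat F$ with $m=\mathcal A\hat F$. Its Hamiltonian is $H_1=\frac12\langle m,\hat F\rangle$. In components,

$$
\begin{aligned}
u_t&=\varsigma_1f_{xxx}-\varsigma_2a_{xx}-2uf_x-u_xf-va_x-\tfrac32\psi\phi_x-\tfrac12\psi_x\phi-\tfrac12\gamma\alpha_x+\tfrac12\gamma_x\alpha,\\
v_t&=\varsigma_2f_{xx}-2\varsigma_3a_x-(vf)_x-\tfrac12(\gamma\phi)_x,\\
\psi_t&=\tfrac12u\phi+\tfrac12v\alpha-\varsigma_1\phi_{xx}+\varsigma_2\alpha_x-\tfrac32f_x\psi-f\psi_x-\tfrac12\gamma a_x,\\
\gamma_t&=\tfrac12v\phi-\varsigma_2\phi_x+2\varsigma_3\alpha-f\gamma_x-\tfrac12f_x\gamma .
\end{aligned}\tag{2.1}
$$

**Definition 2.1.** A *metric* is a pair $(A,S)$ of $2\times2$ matrices of power series in $p$ with $A(-p)^T=A(p)$ and $S(-p)^T=S(p)$. Writing $\Phi=\boldsymbol\eta_x$ with $\boldsymbol\eta=(\eta,\mu)^T$, its inertia operator is

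$$
\mathbf u=A(\partial)\mathbf f,\qquad \Psi=-\partial^{-1}S(\partial)\Phi=-S(\partial)\boldsymbol\eta .
$$

The metric is *regular* if $A(0)$ and $S(0)$ are invertible, and either $A_{22}(0)S_{22}(0)\neq0$, or $A_{22}(0)=S_{22}(0)=0$ and $\varsigma_3\ne0$.

For example, a metric is regular whenever $A(0)$ and $S(0)$ are definite. The inertia operator assigned to $M_{c_1,\dots,c_6}$ in [17] corresponds to

$$
A=\operatorname{diag}(c_1-c_2p^2,\ c_5),\qquad S=\operatorname{diag}(c_3-c_4p^2,\ -c_6).\tag{2.2}
$$

It is regular exactly when $c_1c_3c_5c_6\neq0$.

For $z=(z_1,\dots,z_5)$ put

$$
K_z(p)=\begin{pmatrix}z_1-z_3p^2&z_2+z_4p\\ z_2-z_4p&z_5\end{pmatrix},\qquad z^\flat=\big(\tfrac14z_1,\tfrac12z_2,z_3,z_4,z_5\big),\qquad D=\operatorname{diag}(\tfrac12,1).
$$

Then $K_{z^\flat}(0)=DK_z(0)D$. A *constant state* $m_0$ is a point with $u,v$ constant and $\Psi=0$. It is a stationary solution of (2.1), and

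$$
\mathcal J(m_0)=\operatorname{diag}\big(-\partial K_z(\partial),\ K_{z^\flat}(\partial)\big),\qquad z=(2u,v,\varsigma_1,\varsigma_2,2\varsigma_3).\tag{2.3}
$$

A property holds for *generic* $m_0$ if it holds outside countably many proper algebraic curves in the $(u,v)$-plane. Generic states are dense in $\mathbb R^2$. All computations below are over $\mathbb C$.

We now specify the Hamiltonian operators to be considered. Write $m=m_0+y$, and let $\theta$ be variables dual to $y$, of opposite parity. Consider a translation-invariant functional that is homogeneous of degree $n$ in the components of $y$ and $\theta$, and call its $n$ factors *legs*. Its *symbol* is obtained by replacing $\partial$ on the $l$-th leg by $p_l$, symmetrizing with signs, and restricting to $\sum p_l=0$.

**Definition 2.2.** A *bivector at* $m_0$ is a formal sum $\mathcal P=\sum_{d\ge0}\mathcal P_d$, where $\mathcal P_d$ has $d$ legs $y$ and two legs $\theta$. It is *local* if all its symbols are formal power series. It is *quasi-local* if they are formal power series divided by products of sums $\sum_{l\in I}p_l$, with $I$ a nonempty proper subset of the legs.

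Consider a skew matrix differential operator, of any order, whose coefficients do not depend explicitly on $x,t$ and are analytic near $m_0$ in $m$, $\mathbf f$, $\boldsymbol\eta$ and their derivatives. Its Taylor expansion is a local bivector. Compositions with $A(\partial)^{-1}$ and $S(\partial)^{-1}$ are also local in this sense. The quasi-local class contains the weakly nonlocal operators. By the Neumann series, it also contains compositions with inverses of differential operators whose symbol at $m_0$ has nonzero determinant.

Encode the vector field $X$ by $\int\theta\cdot X\,dx$. The Lie derivative $L_X$ is the derivation

$$
y_j\mapsto X_j,\qquad \theta_j\mapsto\pm\frac{\delta}{\delta y_j}\int\theta\cdot X\,dx,
$$

where the sign depends only on parities; see [8] for the bosonic case. The values of these signs play no role below. A bivector is *invariant* if $L_X\mathcal P=0$.

A Hamiltonian flow preserves its Poisson bracket, so every Hamiltonian structure of (2.1) is an invariant bivector. By a *second Hamiltonian structure* we mean an even local one that is defined near an open set of constant states and whose expansions there are not constant multiples of $\mathcal J$.

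## 3 Bihamiltonian Euler equations

### 3.1 The main theorems

Call a metric *matched* if, with $z$ as in (2.3),

$$
\det\big(K_z(p)-\lambda A(p)\big)=4\det\big(K_{z^\flat}(p)-\lambda S(p)\big)
$$

identically in $\lambda,p,u,v$. This says that bosons and fermions have the same dispersion relation.

**Theorem 3.1.** *Let $(A,S)$ be a regular metric satisfying one of the following conditions:*

* **(I)** $S(0)\ne DA(0)D$;
* **(II)** $A=K_k$ *for some $k$ and* $S(0)=DA(0)D$, *but* $S\neq K_{k^\flat}$.

*Then at a generic constant state every even local invariant bivector of (2.1) is a constant multiple of $\mathcal J$. The same holds for quasi-local bivectors of either parity in case (I), and in case (II) if the metric is not matched.*

The proof occupies Sections 3.2–3.4. We first deduce the classification.

**Theorem 3.2.** *Let $(A,S)$ be regular with $A=K_k$ and $S$ arbitrary. The Euler equation has a second Hamiltonian structure if and only if $S=K_{k^\flat}$. For $M_{c_1,\dots,c_6}$ this condition reads*

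$$
c_3=\tfrac14c_1,\qquad c_4=c_2,\qquad c_6=-c_5.\tag{3.1}
$$

*Proof.* Necessity follows from Theorem 3.1. Sufficiency goes back to [17] and, with cross terms, to [5]. We include a short argument.

Let $S=K_{k^\flat}$. By (2.3), $\mathcal J_1=-\partial\mathcal A$ is a frozen Lie–Poisson operator. It is therefore compatible with $\mathcal J$, and $\kappa(U,V)=\langle\mathcal AU_x,V\rangle$ is a translation-invariant 2-cocycle. Write $\hat F=W_x$ and consider the 1-form

$$
V\mapsto\langle X,V\rangle=\kappa(W,[W_x,V])+\vec\varsigma\cdot\vec\omega(W_x,V).
$$

The second term is closed because $\vec\omega(U_x,V)$ is symmetric in $U,V$. By the cocycle identity, the differential of the first term is

$$
\kappa([W_x,U],V)+\kappa(U,[W_x,V])+\kappa(W,[U,V]_x)=\kappa(W_x,[U,V])+\kappa(W,[U,V]_x)=0.
$$

Hence $H_2=\frac13\kappa(W,[W_x,W])+\frac12\vec\varsigma\cdot\vec\omega(W_x,W)$ satisfies $\delta H_2=\langle X,\delta W\rangle$. This means $X=\mathcal J_1\,\delta H_2/\delta m$.

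Finally, $v_t$ is visibly a total derivative, and so is $u_t$, because $\int u_t\,dx=-\langle\mathcal A\hat F,\hat F_x\rangle=0$ identically. Integration by parts therefore makes $H_2$ a local functional of $\mathbf f$ and $\boldsymbol\eta$. ∎

### 3.2 Linear waves on a constant state

In Sections 3.2 and 3.3, $u,v$ are the components of $m_0$ and $z$ is as in (2.3). We write $A_{ij},S_{ij}$ for the entries of $A(0),S(0)$. Put $P=K_z(0)$, and let $f_0$ be the value of $f$ at $m_0$.

Since (2.1) is quadratic, $X=X_1+X_2$ with $X_i$ of degree $i$ in $y$. The linear equation $y_t=X_1$ has two kinds of plane waves:

$$
\begin{aligned}
\mathbf f&=\mathbf e\,\exp\big(px-(f_0+\lambda)pt\big),&\quad K_z(p)\,\mathbf e&=\lambda A(p)\,\mathbf e,\\
\boldsymbol\eta&=\mathbf e\,\exp\big(px-(f_0+\nu)pt\big),&\quad K_{z^\flat}(p)\,\mathbf e&=\nu S(p)\,\mathbf e .
\end{aligned}\tag{3.2}
$$

At $p=0$ the bosonic characteristic polynomial is

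$$
N=4\varsigma_3u-v^2-2\lambda(A_{22}u-A_{12}v+\varsigma_3A_{11})+\lambda^2\det A(0).
$$

The fermionic one is $\frac14N'$, where $N'$ is given by the same formula with $A(0)$ replaced by $D^{-1}S(0)D^{-1}$.

The polynomial $N$ is irreducible in $\mathbb C[\lambda,u,v]$. Indeed, it has degree one in $u$, the coefficient of $u$ is a nonzero polynomial in $\lambda$ alone, and the coefficient of $v^2$ is $-1$. The same applies to $N'$. Thus $\Sigma=\{N=0\}$ is an irreducible double cover of the $(u,v)$-plane. A nonzero rational function on $\Sigma$ is nonzero at both points above a generic state.

For generic $m_0$ the roots of $N$ are simple and nonzero, and so are those of $N'$. They extend to power series $\lambda_\pm(p)$ and $\nu_\pm(p)$, with power series eigenvectors. The eigenvalues are even in $p$, because transposition in (3.2) replaces $p$ by $-p$.

We label the four branches $j=B_+,B_-,F_+,F_-$, and use their amplitudes $y_j$ and the dual variables $\theta_j$ as coordinates. This change of variables is given by invertible matrices of power series, so it preserves the classes of Definition 2.2. Then $\partial_ty_j=\Omega_j(\partial)y_j$ in the linear approximation, with odd series

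$$
\Omega_{B_\pm}=-(f_0+\lambda_\pm)p,\qquad\Omega_{F_\pm}=-(f_0+\nu_\pm)p .
$$

Consequently, $L_{X_1}$ multiplies the symbol of a term with legs $(j_l,p_l)$ by $\sum_l\Omega_{j_l}(p_l)$.

The vectors $\mathbf e_j(-p)$ are left eigenvectors in (3.2). It follows that $\mathcal J(m_0)=\sum_j\int\theta_j\,\pi_j(\partial)\theta_j\,dx$. Here $\pi_j$ is an invertible power series for fermions, and $p$ times an invertible series for bosons.

**Lemma 3.3.** *Let $m_0$ be generic.*

*(a) In case (I), the four numbers $\lambda_\pm(0),\nu_\pm(0)$ are distinct, and their cross-ratio*

$$
\varrho=\frac{(\lambda_+-\nu_+)(\lambda_--\nu_-)}{(\lambda_+-\nu_-)(\lambda_--\nu_+)}\bigg|_{p=0}
$$

*is not a root of unity.*

*(b) In case (II), the branches can be labelled so that $\lambda_\pm(0)=\nu_\pm(0)$. If the metric is matched, then $\lambda_\pm=\nu_\pm$ as series. Otherwise $\lambda_+\ne\nu_+$ and $\lambda_-\ne\nu_-$.*

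*Proof.* (a) At $p=0$, the expression

$$
\frac{\varrho}{(1-\varrho)^2}=\frac{\prod_{i,j}(\lambda_i-\nu_j)}{(\lambda_+-\lambda_-)^2(\nu_+-\nu_-)^2}
$$

is a rational function of $(u,v)$. It suffices to show that it is not constant.

If it vanished identically, the irreducible polynomials $N,N'$ would be proportional, and hence equal. Their coefficients determine $A_{22}$, $A_{12}$, $\varsigma_3A_{11}$ and $A_{22}A_{11}$. By regularity this would give $A(0)=D^{-1}S(0)D^{-1}$, contrary to (I).

On the other hand, it vanishes at a general point of the curve $4\varsigma_3u=v^2$. There $N$ and $N'$ have the common root $0$, and by regularity their other roots are nonzero.

(b) Here $N=N'$, and the Taylor coefficients of $\lambda-\nu$ are rational functions on $\Sigma$. If one of them is nonzero, it is nonzero on both branches at a generic state. If all of them vanish, the two characteristic determinants have the same roots. Their ratio is then the ratio of their $\lambda^2$ coefficients, which is independent of $u,v$. The $v^2$ terms show that this ratio is $4$. ∎

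### 3.3 A resonant triad

Let $B$ be either bosonic branch and $\lambda$ its eigenvalue. Assign wave numbers $p_1,p_2,p_3$ to $B,F_+,F_-$. The resonance conditions are

$$
p_1+p_2+p_3=0,\qquad \lambda(p_1)p_1+\nu_+(p_2)p_2+\nu_-(p_3)p_3=0.\tag{3.3}
$$

By the formal implicit function theorem they define a curve

$$
p_1=p,\qquad p_2=-\frac{\lambda(0)-\nu_-(0)}{\nu_+(0)-\nu_-(0)}\,p+O(p^3),\qquad p_3=\frac{\lambda(0)-\nu_+(0)}{\nu_+(0)-\nu_-(0)}\,p+O(p^3).\tag{3.4}
$$

Note that $p_3\equiv0$ if and only if $\lambda=\nu_+$, and $p_2\equiv0$ if and only if $\lambda=\nu_-$. By Lemma 3.3, *all three series are nonzero unless the metric is matched*.

Let $C_1,C_2,C_3$ be the symbols of the terms

$$
\theta_By_{F_+}y_{F_-},\qquad y_B\theta_{F_+}y_{F_-},\qquad y_By_{F_+}\theta_{F_-}
$$

of $\int\theta\cdot X_2\,dx$, restricted to the curve (3.4).

For vectors $\mathbf e_1=(f,a)$, $\mathbf e_2=(\eta_2,\mu_2)$, $\mathbf e_3=(\eta_3,\mu_3)$ with commuting entries, put $\sigma=\eta_2\mu_3+\mu_2\eta_3$. Define linear forms in $w=(w_1,w_2)$ by

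$$
\begin{aligned}
s_1(w)&=\tfrac12(w_1\eta_2\eta_3+w_2\sigma),\\
s_2(w)&=(p_2+\tfrac32p_1)f\eta_3w_1+\tfrac12p_1a\eta_3w_2+(p_2+\tfrac12p_1)f\mu_3w_2 ,
\end{aligned}
$$

and let $s_3$ be obtained from $s_2$ by exchanging the indices $2$ and $3$ on $p,\eta,\mu$. Set

$$
T[A,S]=p_1s_1\big(A(p_1)\mathbf e_1\big)-s_2\big(S(p_2)\mathbf e_2\big)-s_3\big(S(p_3)\mathbf e_3\big).
$$

For all vectors, all $k$, and $p_1+p_2+p_3=0$, we have

$$
T[K_k,K_{k^\flat}]=0.\tag{3.5}
$$

To check this, compare the coefficients of $k_1,\dots,k_5$. In both $p_1s_1$ and $s_2+s_3$ they are, respectively,

$$
\tfrac12p_1f\eta_2\eta_3,\quad \tfrac12p_1(a\eta_2\eta_3+f\sigma),\quad-\tfrac12p_1^3f\eta_2\eta_3,\quad\tfrac12p_1^2(a\eta_2\eta_3-f\sigma),\quad\tfrac12p_1a\sigma .
$$

From now on, $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are the eigenvectors of $B,F_+,F_-$ at $p_1,p_2,p_3$, and $T$ denotes $T[A,S]$ on the curve (3.4).

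**Lemma 3.4.** *Each of $C_2$ and $C_3$ equals $T$ times an invertible power series.*

*Proof.* Abbreviate $s_1=s_1(A(p_1)\mathbf e_1)$, and $s_i=s_i(S(p_i)\mathbf e_i)$ for $i=2,3$. Into the bilinear terms of the last two equations of (2.1), insert the perturbations

$$
\mathbf f=\mathbf e_1\exp(p_1x),\qquad\Phi=p_2\mathbf e_2\exp(p_2x),\qquad\Psi=-S(p_2)\mathbf e_2\exp(p_2x).
$$

The $F_-$ component is extracted, up to an invertible factor, by contracting with $\mathbf e_3$. The result is $\tilde C_3=p_2s_1+s_2$. In the same way, $C_2$ is an invertible multiple of $\tilde C_2=p_3s_1+s_3$. Hence $\tilde C_2+\tilde C_3=-T$.

Now apply (3.5) with $k=z$ and use (3.2). This gives $\lambda p_1s_1=\nu_+s_2+\nu_-s_3$, where the eigenvalues are taken at $p_1,p_2,p_3$ respectively. Together with (3.3), it yields $\nu_+\tilde C_3+\nu_-\tilde C_2=0$. Therefore

$$
\tilde C_3=\frac{\nu_-}{\nu_+-\nu_-}\,T,\qquad \tilde C_2=-\frac{\nu_+}{\nu_+-\nu_-}\,T.\qquad∎
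$$

**Lemma 3.5.** *For generic $m_0$, $T\neq0$ for both choices of $B$. In case (II), $T=O(p^2)$.*

*Proof.* In each case it suffices to show that the leading coefficient found below does not vanish identically on $\Sigma$. In these coefficients all eigenvectors are taken at $p=0$.

*Case (I).* Put $R=S(0)-DA(0)D\ne0$. Subtracting (3.5) for the constant pair $(A(0),DA(0)D)$ gives

$$
T=-p\ \mathbf t\,R\binom{f}{a/2}+O(p^2),\qquad \mathbf t=(2\eta_2\eta_3,\ \sigma).\tag{3.6}
$$

The row $\mathbf t$ is symmetric in the two fermionic branches and does not depend on $B$. Suppose that the coefficient of $p$ vanishes on $\Sigma$. The two bosonic eigenvectors are independent, so $\mathbf tR=0$ for all generic $(u,v)$.

The vectors $\mathbf e_2,\mathbf e_3$ are orthogonal with respect to both $S(0)$ and $DPD$:

$$
S_{11}\eta_2\eta_3+S_{12}\sigma+S_{22}\mu_2\mu_3=0,\qquad u\eta_2\eta_3+v\sigma+4\varsigma_3\mu_2\mu_3=0.
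$$

If $\mathbf t=0$, regularity would force $\mu_2\mu_3=0$ as well. That is impossible for nonzero $\mathbf e_2,\mathbf e_3$. Eliminating $\mu_2\mu_3$, we see that $\mathbf t$ is a nonzero multiple of

$$
\big(2(S_{22}v-4\varsigma_3S_{12}),\ \ 4\varsigma_3S_{11}-S_{22}u\big).
$$

If $S_{22}\neq0$, these rows span $\mathbb C^2$ as $(u,v)$ varies, so $R=0$. If $S_{22}=A_{22}=0$, then $R_{22}=0$ and $S_{12}\ne0$. The equation $(2S_{12},-S_{11})R=0$ then gives $R_{12}=0$, and next $R_{11}=0$. Both alternatives contradict $R\ne0$.

*Case (II).* Write $S(p)-K_{k^\flat}(p)=Rp^n+O(p^{n+1})$, where $n\ge1$, $R\ne0$ and $R^T=(-1)^nR$. By (3.5), $T=T[0,S-K_{k^\flat}]$.

Take $B=B_+$; the other choice is symmetric. Then $p_2=-p+O(p^3)$ and $p_3=O(p^3)$. At $p=0$ we may take

$$
\mathbf e_2=(2f,a),\qquad\mathbf e_3=(2f',a'),\qquad (f',a')=(A_{12}f+A_{22}a,\ -A_{11}f-A_{12}a),
$$

since $(f',a')$ is $A(0)$-orthogonal to $(f,a)$. With $w=R\,(2f,a)^T$, we obtain

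$$
T=\tfrac12(-p)^{n+1}\Big[2ff'\,w_1+(A_{11}f^2+3A_{12}fa+2A_{22}a^2)\,w_2\Big]+O(p^{n+2}).\tag{3.7}
$$

The direction of $(f,a)$ is not constant on $\Sigma$, because it differs on the two sheets. So it is enough to show that the cubic form in brackets is nonzero.

Suppose $A_{22}\neq0$. The two quadratic factors are then coprime. Indeed, the second equals $2af'-fa'$, and this is nonzero on each of the lines $f=0$ and $f'=0$ away from the origin. As $w_1,w_2$ are linear forms, the cubic can vanish only if $w=0$, that is, $R=0$.

Suppose $A_{22}=0$, so that $A_{12}\neq0$. If the cubic vanishes, its $fa^2$ and $f^2a$ coefficients give $R_{22}=0$ and $R_{12}=-3R_{21}$. Since $R_{12}=\pm R_{21}$, both are zero. The $f^3$ coefficient then gives $R_{11}=0$. Again $R=0$, a contradiction. ∎

### 3.4 Proof of Theorem 3.1

Let $\mathcal P$ be an invariant bivector at a generic state. If the metric is matched, we assume that $\mathcal P$ is even and local. Invariance means

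$$
L_{X_1}\mathcal P_0=0,\qquad L_{X_1}\mathcal P_{d+1}+L_{X_2}\mathcal P_d=0\quad(d\ge0).\tag{3.8}
$$

**Step 1. $\mathcal P_0$ is a constant multiple of $\mathcal J(m_0)$.**

The first equation of (3.8) excludes the terms $\theta_i\theta_j$ with $\Omega_i\neq\Omega_j$. In the matched case, the terms $\theta_{B_\pm}\theta_{F_\pm}$ are excluded by parity. Thus

$$
\mathcal P_0=\sum_j\int\theta_j\,h_j(\partial)\theta_j\,dx,
$$

where $h_j$ is a Laurent series of the same parity as $\pi_j$. Put $r_j=h_j/\pi_j$.

Take the components $y_B\theta_{F_+}\theta_{F_-}$ and $\theta_By_{F_+}\theta_{F_-}$ of (3.8) with $d=0$, and restrict them to the curve (3.4). The only possible denominators are products of $p_1,p_2,p_3$. These are nonzero series in the unmatched case, and there are no denominators in the matched case. So the restriction is defined, and it annihilates $L_{X_1}\mathcal P_1$. What remains is

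$$
C_3\,h_{F_+}(p_2)=\pm C_2\,h_{F_-}(p_3),\qquad C_3\,h_B(p_1)=\pm C_1\,h_{F_-}(p_3),\tag{3.9}
$$

with signs that do not depend on $\mathcal P$.

The bivector $\mathcal J$ is invariant, so (3.9) also holds with $\pi_j$ in place of $h_j$. By Lemmas 3.4 and 3.5, $C_2$ and $C_3$ are nonzero. The second relation for $\pi_j$ then shows that $C_1\neq0$ too. Dividing the relations for $h_j$ by those for $\pi_j$, we get

$$
r_B(p)=r_{F_+}(p_2)=r_{F_-}(p_3)\qquad\text{for }B=B_+\text{ and }B=B_-.\tag{3.10}
$$

We claim that $r_{F_+}$ and $r_{F_-}$ are constant.

In case (I), suppose not. Let $n$ be the smallest nonzero exponent occurring in either series, and let $\rho_\pm$ be the coefficients of $p^n$. Let $l_2,l_3\neq0$ be the slopes in (3.4). Then (3.10) gives $\rho_+l_2^n=\rho_-l_3^n$ for both choices of $B$. Hence $(l_3/l_2)^n$ is the same for the two choices. This says that $\varrho^n=1$, contrary to Lemma 3.3.

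In the unmatched case (II), let $o_\pm$ be the smallest nonzero exponent in $r_{F_\pm}$, with $o_\pm=\infty$ for a constant. For $B_+$, the series $p_2$ has order $1$ and $p_3$ has finite order $l\geq3$. So $o_+=l\,o_-$. The choice $B_-$ gives $o_-=l'o_+$ with $l'\ge3$. These equations have no finite nonzero solution.

In the matched case, (3.10) reads $r_{F_\pm}(-p)=r_{F_\mp}(0)$, and the claim is immediate.

By (3.10), all four $r_j$ are equal to one constant $c$. Replacing $\mathcal P$ by $\mathcal P-c\mathcal J$, we may assume that $\mathcal P_0=0$.

**Step 2. The form of the lowest term.**

Suppose $\mathcal P\ne0$, and let $\mathcal P_d$ be its lowest nonzero term. Then $d\geq1$ and $L_{X_1}\mathcal P_d=0$. For every nonzero component of $\mathcal P_d$, the sum $\sum_l\Omega_{j_l}(p_l)$ therefore vanishes on $\sum p_l=0$.

There are at least three legs, so any two of the $p_l$ are independent. Differentiating along the hyperplane gives $\Omega'_{j_l}(p_l)=\Omega'_{j_i}(p_i)$ for all $l,i$. Hence all legs of the component have the same *linear* frequency $\Omega$.

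**Step 3. The unmatched case.**

Here the four frequencies are distinct. So $\mathcal P_d=\sum_j\mathcal P_d^{(j)}$, where $\mathcal P_d^{(j)}$ involves only $y_j$ and $\theta_j$. Choose $j$ with $\mathcal P_d^{(j)}\ne0$; then $\Omega_j$ is linear.

Complete $j$ to a triad $\{j,i,l\}=\{B,F_+,F_-\}$ in which $l$ is fermionic. The term $y_jy_i\theta_l$ of $\int\theta\cdot X_2\,dx$ has a symbol $C$ whose restriction to the resonance curve is $C_2$ or $C_3$. This restriction is nonzero.

Consider the component of $L_{X_1}\mathcal P_{d+1}+L_{X_2}\mathcal P_d=0$ with one leg $y_i$, one leg $\theta_l$, and $d+1$ legs in the branch $j$. Denote their wave numbers by $p_i$, $p_l$ and $q_1,\dots,q_{d+1}$, and put $p_j=\sum q_s$.

A term $\mathcal P_d^{(j')}$ with $j'\neq j$ does not contribute, because after applying $L_{X_2}$ it retains at least $d+1\ge2$ legs in the branch $j'$. The term $\mathcal P^{(j)}_d$ contributes only through the substitution $\theta_j\mapsto y_i\theta_l$. Let $Z(q)$ be the symbol of $\delta\mathcal P_d^{(j)}/\delta\theta_j$. Since $\Omega_j$ is linear, the equation becomes

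$$
\big(\Omega_j(p_j)+\Omega_i(p_i)+\Omega_l(p_l)\big)\,Y\pm C(p_j,p_i,p_l)\,Z(q)=0,\tag{3.11}
$$

where $Y$ is a quasi-local symbol coming from $\mathcal P_{d+1}$.

Let $(p_j,p_i,p_l)$ run over the resonance curve, keep $q_1,\dots,q_d$ free, and set $q_{d+1}=p_j-q_1-\dots-q_d$. No denominator vanishes identically under this substitution. A sum over a nonempty proper subset of the legs either depends on the free variables or equals one of the nonzero series $\pm p_j,\pm p_i,\pm p_l$.

The first term of (3.11) is annihilated, so $Z$ vanishes after the substitution. The substitution is injective on formal power series, because $p_j$ is a nonzero series in $p$ without constant term. Hence $Z=0$. As $\mathcal P_d^{(j)}$ is quadratic in $\theta_j$, it is zero, a contradiction.

**Step 4. The matched case.**

Now $\mathcal P_d=\mathcal P_d^++\mathcal P_d^-$, where $\mathcal P_d^\pm$ involves only the branches $B_\pm$ and $F_\pm$. Suppose $\mathcal P_d^+\neq0$; the other sign is symmetric. Then $\Omega_{B_+}=\Omega_{F_+}$ is linear.

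Take the component of (3.8) with one leg $y_{F_-}$ and all other legs in $B_+$ and $F_+$. Set the wave number of $y_{F_-}$ equal to zero, which is allowed because $\mathcal P$ is local. The term $L_{X_1}\mathcal P_{d+1}$ drops out, and $\mathcal P_d^-$ does not contribute, as in Step 3. We obtain $\mathcal Q\,\mathcal P_d^+=0$, where $\mathcal Q$ is the odd derivation

$$
y_{F_+}\mapsto\pm C_2(\partial)\,y_{B_+},\qquad y_{B_+}\mapsto\pm C_1(-\partial)\,y_{F_+},
$$

acting dually on $\theta$. Here $C_1,C_2$ are regarded as series in the parameter $p$ of the curve $(p,-p,0)$.

The derivation $\mathcal Q^2$ multiplies each symbol by a sum $\sum_l\pm\zeta(\pm p_l)$, where $\zeta(p)=C_1(-p)C_2(p)$. By Step 1 and Lemma 3.5, $\zeta$ is nonzero and of order at least two. The differentiation argument of Step 2 shows that such a sum over three or more legs is not identically zero. Hence $\mathcal P_d^+=0$, a contradiction. This proves Theorem 3.1. ∎

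### 3.5 Frozen brackets for singular metrics

When $c_1c_3=0$, the metric (2.2) is not regular. For the brackets used in [17], necessity still holds. In the following statement $\mathcal A^{-1}$ is understood through its rational symbol.

**Proposition 3.6.** *Assume $(c_1,c_2)\ne(0,0)$, $(c_3,c_4)\neq(0,0)$ and $c_5c_6\neq0$. Suppose that the Euler equation for $M_{c_1,\dots,c_6}$ is Hamiltonian with respect to a nonzero frozen operator $\mathcal J_1=\operatorname{diag}(-\partial K_k,K_{k^\flat})$. Then (3.1) holds.*

*Proof.* The cocycle $\langle\mathcal J_1U,V\rangle$ must be constant along solutions of the adjoint linearized equation

$$
U_t=-[\hat F,U]+\mathcal A^{-1}\mathcal J(m)U.
$$

Put $\Delta=\mathcal A^{-1}\mathcal J_1$. By the cocycle identity, the part of the time derivative that is linear in $m$ equals

$$
\langle m,\ \Delta[U,V]-[\Delta U,V]-[U,\Delta V]\rangle .
$$

So $\Delta$ is a derivation of the centreless algebra. Its bosonic and fermionic blocks are $E=-pA^{-1}K_k$ and $G=-pS^{-1}K_{k^\flat}$.

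Apply the derivation rule to two fermionic waves with wave numbers $p$ and $q$. The $\alpha\beta$ term in the $a$-component gives $G_{12}(p)+G_{12}(q)=0$. Thus $k_2=k_4=0$, and $E,G$ are diagonal. The remaining terms give

$$
E_{11}(p+q)=G_{11}(p)+G_{11}(q),\qquad E_{22}(p+q)=G_{22}(p)+G_{11}(q).
$$

All four functions therefore have the same constant derivative. Being odd, they all equal $-\tau p$ for some constant $\tau$. Hence $K_k=\tau A$ and $K_{k^\flat}=\tau S$ with $\tau\ne0$, which implies (3.1). ∎

### 3.6 Examples

**Example 3.7 (regular metrics $M_{c_1,\dots,c_6}$ with $\varsigma_3=0$).** At $p=0$, the speeds satisfy

$$
c_1c_5\lambda^2-2c_5u\lambda=v^2,\qquad 4c_3c_6\nu^2-2c_6u\nu=-v^2 .
$$

With eigenvectors $(c_5\lambda,v)$ and $(-2c_6\nu_\pm,v)$, formula (3.6) becomes

$$
T=\frac{c_6v^2}{2c_3}\Big[c_5(c_1-4c_3)\lambda-(c_5+c_6)u\Big]\,p+O(p^2).\tag{3.12}
$$

So the first and third conditions of (3.1) are already visible in the long-wave limit.

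**Example 3.8 (the $H^1$-type metrics $M_{1,1,1/4,c_4,1,-1}$).** For $c_4=1$ this gives the Kuper–2CH equation of [17]. For $c_4\ne1$ we are in case (II), with $n=2$ and $R=\operatorname{diag}(1-c_4,0)$, so there is no second Hamiltonian structure. The metric is matched only when $c_4=\frac14$ and $\varsigma_1=\varsigma_2=0$. For all other $c_4\neq1$ and $\vec\varsigma$, odd and quasi-local structures are excluded as well.

## 4 Supersymmetric Euler equations

### 4.1 Supersymmetry excludes a second structure

Let $\epsilon$ be an odd constant. The element $(0,2\epsilon,0,0)$ of the GNS algebra generates the Hamiltonian transformation

$$
\delta\mathbf u=\epsilon\Psi_x,\qquad\delta\Psi=\epsilon\mathbf u.\tag{4.1}
$$

We call the Euler equation *supersymmetric* if it is invariant under (4.1). When $S=A$, this transformation reads $\delta\mathbf f=-\epsilon\boldsymbol\eta_x$, $\delta\boldsymbol\eta=-\epsilon\mathbf f$. Up to the sign of the parameter, it is the transformation of [17].

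**Theorem 4.1.** *Let $(A,S)$ be a regular metric of any order.*

1. *The Euler equation is supersymmetric if and only if $S=A$.*
2. *If it is supersymmetric, then at a generic constant state every invariant quasi-local bivector, even or odd, is a constant multiple of $\mathcal J$.*

*Proof.* Since $\Psi_x=-S\Phi$, the variation of $H_1$ under (4.1) is

$$
I=\epsilon\int(\Psi_x\cdot\mathbf f+\mathbf u\cdot\Phi)\,dx=\epsilon\int\big((A-S)\mathbf f\big)\cdot\Phi\,dx .
$$

The commutator of (4.1) with the Euler flow is, up to sign, $\mathcal J\,\delta I/\delta m$. It vanishes if $S=A$.

Conversely, suppose that the commutator vanishes. The fermionic part of $\delta I/\delta m$ is $\pm\epsilon\,\partial S^{-1}(A-S)A^{-1}\mathbf u$, which is zero at constant states. Linearizing the fermionic components of the commutator at a state with $\det P\neq0$ gives

$$
K_{z^\flat}(p)\,p\,S^{-1}(A-S)A^{-1}=0.
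$$

Hence $S=A$, which proves the first assertion.

For the second assertion, note that $A(0)=DA(0)D$ would force $A_{11}(0)=A_{12}(0)=0$. This contradicts the invertibility of $A(0)$. Thus $S=A$ falls under case (I) of Theorem 3.1. ∎

For (2.2), the equality $S=A$ means $c_3=c_1$, $c_4=c_2$ and $c_6=-c_5$. Together with Theorem 3.2, this establishes the table in the introduction.

### 4.2 Examples

**Example 4.2 (the super-2KdV and super-2CH equations).** These are the equations of [17] for $M_{1,0,1,0,1,-1}$ and $M_{1,1,1,1,1,-1}$. For $\varsigma_3=0$, both have

$$
\lambda_\pm(0)=u\pm\sqrt{u^2+v^2},\qquad\nu_\pm(0)=\tfrac14\big(u\pm\sqrt{u^2+4v^2}\big),\qquad T=\tfrac32\lambda v^2p+O(p^2).
$$

By Theorem 4.1, neither equation has any further Hamiltonian structure in the quasi-local class, whatever the central charges.

For $\varsigma_1\ne0=\varsigma_2$, the super-2KdV equation reduces on $v=\gamma=0$ to the supersymmetric KdV equation. The nonlocal second structure [4, 14] of this reduction therefore has no quasi-local extension to the two-component system. There is no conflict with those papers, since the triad (3.3) needs two fermionic branches.

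**Example 4.3 (higher and fractional Sobolev metrics).** Theorem 4.1 applies to

$$
A=S=\operatorname{diag}\big((1-p^2)^s,\ (1-p^2)^{s'}\big)
$$

for all real $s,s'$. For $\varsigma_3\neq0$, it also applies to the metric of Whitham–Broer–Kaup type, $A=S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In each case the Euler equation is supersymmetric and, up to a factor, has only one Hamiltonian structure in the quasi-local class.

## 5 Concluding remarks

For regular metrics, the sufficient conditions of [17] are also necessary, and supersymmetry is incompatible with a second Hamiltonian structure. Regularity cannot be dropped from the last statement: by [17], the singular metrics $M_{0,c_2,0,c_2,c_5,-c_5}$ are both supersymmetric and bi-superhamiltonian.

Three cases lie outside our theorems.

1. For the singular members of the six-parameter family, we have proved necessity only among brackets frozen at constant points.
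2. We have not treated metrics with $S(0)=DA(0)D$ whose bosonic part is not of the form $K_k$.
3. Definition 2.2 excludes operators that depend explicitly on $x$ or $t$, and operators that are singular at all constant states, such as those containing $1/u_x$.

It would be interesting to know whether the same triad also rules out all higher conservation laws of the super-2KdV and super-2CH equations.
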